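\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bB}{\mathfrak B}
\newcommand{\bC}{\mathfrak C}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\pp}{\mathit{pp}}
\newcommand{\lex}{\mathit{lex}}
\newcommand{\lele}{\mathit{ll}}
\newcommand{\mi}{\mathit{mi}}
\newcommand{\mx}{\mathit{mx}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\NAE}{NAE}
\DeclareMathOperator{\OIT}{1IN3}
\DeclareMathOperator{\gen}{gen}

\title[A short proof for temporal CSPs]{A Short Proof of the Classification of
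Temporal Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky and K\'ara showed that every constraint satisfaction problem whose
template is first-order definable in $(\Q;<)$ is in P or NP-complete. We give a
short and elementary proof of the algebraic form of this theorem, for all such
templates. The main step is a primitive positive formula that defines the
betweenness relation unless, up to reversing the order, a simple exchange
property holds for pairs of inequalities. The exchange property leads to one
algorithm for all non-trivial tractable cases, and to one lemma that yields all
the required polymorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A relation over $\Q$ is \emph{temporal} if it is first-order definable in
$(\Q;<)$, and a \emph{temporal constraint language} is a structure $\bB$ with
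domain $\Q$ all of whose relations are temporal. For $\bB$ of finite signature,
$\CSP(\bB)$ asks whether a given conjunction of atomic formulas is satisfiable
in $\bB$. Some of these problems are easy, such as the scheduling problem with
constraints $x>y\vee x>z$. Others are NP-complete, such as the problem for
\[ \Betw:=\{(p,q,r)\mid p<q<r \text{ or } r<q<p\}. \]

Bodirsky and K\'ara~\cite{BK} proved that there is nothing in between. We prove
their result in the stronger form in which it is the main theorem on temporal
CSPs in Bodirsky's habilitation thesis~\cite[Theorem~10.1.1]{Thesis}. (The
thesis also classifies the languages definable in the random graph, which we do
not treat.) An operation $f$ of arity $n\geq2$ is a \emph{weak near unanimity
modulo endomorphisms} if there are endomorphisms $e_1,\dots,e_n$ such that for
all $x,y$
\begin{equation}\label{eq:wnu}
e_1f(y,x,\dots,x)=e_2f(x,y,x,\dots,x)=\dots=e_nf(x,\dots,x,y).
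\end{equation}

\begin{theorem}\label{thm:main}
For a temporal constraint language $\bB$ with model-complete core $\bC$,
exactly one of the following holds.
\begin{enumerate}
\item Some binary or ternary polymorphism of $\bC$ is a weak near unanimity
modulo endomorphisms. Then $\CSP(\bB')$ is in P for every finite-signature
reduct $\bB'$ of $\bB$.
\item Every finite structure is primitively positively interpretable with
parameters in $\bC$. Then $\CSP(\bB')$ is NP-complete for some finite-signature
reduct $\bB'$ of $\bB$.
\end{enumerate}
\end{theorem}

The nine maximal tractable languages of~\cite{BK} are obtained along the way
(Corollary~\ref{cor:nine}).

\subsection*{Earlier proofs}
The proof in~\cite{BK,Thesis} (see also~\cite[Chapter~12]{Book}) builds on
Cameron's classification of the reducts of $(\Q;<)$~\cite{Cameron}, on the
classification of equality languages~\cite{BKeq}, and on the Galois connection
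between polymorphisms and primitive positive definability. It continues with a
long analysis of binary operations, based on the product Ramsey theorem, and
needs four algorithms. Mottet and Pinsker~\cite{MP} found a shorter proof for
the languages that contain $<$. It rests on their theory of smooth
approximations and on canonical functions, and it retains the two main
algorithms of the original proof. Uniform algorithms were later given by
Mottet~\cite{Mottet} and Zhuk~\cite{Zhuk}, and further polymorphisms of the
tractable languages were found in~\cite{BR,BPS}. These later results start from
the operations supplied by the classification.

Our proof needs none of the general theorems just mentioned and no earlier
result on temporal CSPs. Apart from textbook facts on interpretations and
cores, it uses only standard facts on Boolean relations and, once, the finite
Ramsey theorem for triples.

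\subsection*{Outline and credits}
Section~\ref{sect:endo} adds $<$ to the language. Section~\ref{sect:shuffle}
contains the main step: if $\Betw$ is not definable then, up to reversing the
order, two tuples of a definable relation can always be shuffled.
Section~\ref{sect:minsets} derives the algorithm and the polymorphisms, and
Section~\ref{sect:class} proves Theorem~\ref{thm:main}.

To our knowledge, the exchange property, its use in
Proposition~\ref{prop:betw} and Lemma~\ref{lem:shuffle}, and the proofs of
Lemmas~\ref{lem:interval} and~\ref{lem:closure} are new, as is the formula in
Lemma~\ref{lem:equality}. Much else is inherited. The binary operations,
min-sets and their three closure conditions, free sets, the contraction of
variables, and the idea of building solutions from the bottom up are due to
Bodirsky and K\'ara~\cite{BK,BKll}. The first two interpretations in
Lemma~\ref{lem:hard}, the finite-order argument in Lemma~\ref{lem:core}, the
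two ternary operations, and the disjointness argument in
Section~\ref{sect:class} are adapted from~\cite{Thesis}. The statement of
Lemma~\ref{lem:equality} is essentially from~\cite{BKeq}, and
Lemma~\ref{lem:interval} is a weak consequence of Cameron's theorem.
Proposition~\ref{prop:pplex} is a small remnant of the Ramsey argument
in~\cite{BK}. Free sets are computed by a Boolean CSP in~\cite{MP}, and minimal
free sets are used in~\cite{Mottet}. Composing relations that express
implications is a familiar device; see for instance Wrona~\cite{Wrona}.

\section{Preliminaries}

\subsection{Relations and operations}
A \emph{tuple} is a map $a\colon V\to\Q$ on a finite set $V$ of variables. The
temporal relations on $V$ are the unions of order types of tuples. So there are
finitely many of them, and strictly increasing maps preserve them. We write
$R|_U$ for the projection of $R$ to $U\subseteq V$, and $R\wedge\phi$ for the
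set of tuples in $R$ that satisfy $\phi$. We put $-R:=\{-a\mid a\in R\}$ and
define $-\bB$ accordingly; the map $x\mapsto-x$ is an isomorphism from $\bB$ to
$-\bB$.

A \emph{primitive positive (pp)} formula is built from atomic formulas,
including equalities, by conjunction and existential quantification. Let
$\cl\bB$ be the set of relations that are pp-definable in $\bB$. An operation
\emph{preserves} $\bB$, or is a \emph{polymorphism} of $\bB$, if its
componentwise application preserves the relations of $\bB$. It then preserves
all of $\cl\bB$. Since $\cl\bB$ is closed under intersection, it has a smallest
member containing given tuples $a,b,\dots$ on $V$. We denote this member by
$\gen(a,b,\dots)$.

Whether an operation $f\colon\Q^k\to\Q$ preserves a temporal relation depends
only on the weak order that $f$ induces on $\Q^k$. We therefore allow
operations with values in a lexicographically ordered product of countable
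linear orders, tacitly composed with an embedding into $(\Q;<)$. With this
convention,
\[
\lex(x,y):=(x,y),\qquad
\pp(x,y):=\begin{cases}(0,x)&\text{if }x\leq0,\\(1,y)&\text{if }x>0,\end{cases}
\qquad \lele(x,y):=(\pp(x,y),x,y).
\]
All three preserve $<$. The operations $\lex$ and $\lele$ are injective.

\subsection{Standard facts}
A \emph{pp interpretation} of $\mathfrak A$ in $\bB$ is a partial surjection
$h\colon\Q^d\to A$ such that the preimages of $A$, of equality, and of each
relation of $\mathfrak A$ are pp-definable. It is \emph{with parameters} if the
formulas may use finitely many constants. Once the domain and the kernel of $h$
are pp-definable, it suffices to define, for each relation of $\mathfrak A$,
some relation on the domain of $h$ with that image. Let
$\OIT:=\{(1,0,0),(0,1,0),(0,0,1)\}$ and
$\NAE:=\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}$. We use the following.

\begin{enumerate}
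\item[(F1)] Pp interpretations compose, and for finite signatures they give
polynomial-time reductions between CSPs~\cite[Chapter~3]{Book}.
\item[(F2)] Every $\omega$-categorical structure is homomorphically equivalent
to a model-complete core, which is unique up to isomorphism. It is itself a
model-complete core if all orbits of tuples under its automorphism group are
pp-definable~\cite{Cores}, \cite[Chapter~4]{Book}. This serves only to identify
$\bC$.
\item[(F3)] Each of $\OIT$ and $\NAE$, together with the constants $0$ and $1$,
pp-defines every Boolean relation, and $\CSP(\{0,1\};\OIT)$ is NP-complete. The
CSP with constants for finitely many Boolean relations is in P if they are all
closed under $\wedge$, all closed under $\vee$, or all closed under addition
modulo~$2$~\cite{Schaefer}.
\item[(F4)] For every $n$ there is an $N$ such that every $9$-colouring of the
$3$-subsets of $[N]=\{1,\dots,N\}$ has a monochromatic set of size
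$2n$~\cite{Ramsey}.
\end{enumerate}

\subsection{Hard temporal CSPs}
We say that $\bB$ \emph{interprets everything} if every finite structure has a
pp interpretation with parameters in $\bB$. By (F1), (F3), and binary coding of
finite domains, it suffices to interpret $(\{0,1\};\OIT)$ or $(\{0,1\};\NAE)$
with parameters. Let
\[ T_3:=\{(x,y,z)\mid x=y<z\text{ or }x=z<y\}. \]

\begin{lemma}\label{lem:hard}
A temporal constraint language interprets everything if it pp-defines
\begin{enumerate}
\item[(a)] $\Betw$, or
\item[(b)] $T_3$ or $-T_3$, or
\item[(c)] both $\neq$ and a relation $S(p,q,r)$ that implies $q\in\{p,r\}$ and
contains $(p,q,q)$ and $(q,q,p)$ for all $p\neq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Map each $x\neq0$ to its sign. The kernel is defined by
$\exists z\,(\Betw(x,0,z)\wedge\Betw(y,0,z))$, and setting $y=x$ gives the
domain. On this domain, $\exists u\,(\Betw(x,u,y)\wedge\Betw(u,0,z))$ defines a
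relation with image $\NAE$.

(b) By symmetry we consider $T_3$. Map $0$ to $1$ and all positive numbers to
$0$. The formula $T_3(0,x,z)$ says that one of $x,z$ is zero and the other is
positive. So $\exists z\,(T_3(0,x,z)\wedge T_3(0,y,z))$ defines the kernel, and
setting $y=x$ gives the domain. The relation defined by
$\exists u\,(T_3(0,x,u)\wedge T_3(u,y,z))$ has image $\OIT$.

(c) The formula $S(0,x,1)$ defines $\{0,1\}$, and
$\exists w\,(S(0,x,w)\wedge S(1,w,2))$ defines $\{0,1,2\}$. A triple
$(x,y,z)\in\{0,1\}^3$ is in $\NAE$ if and only if there are pairwise distinct
$x',y',z'\in\{0,1,2\}$ with $x\neq x'$, $y\neq y'$, and $z\neq z'$.
\end{proof}

\section{Endomorphisms}\label{sect:endo}

The three lemmas of this section reduce the classification of a temporal
constraint language $\bB$ to that of its expansion $(\bB,<)$.

\begin{lemma}\label{lem:core}
If $\bB$ has no constant endomorphism, then all orbits of tuples under
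$\Aut(\bB)$ are pp-definable.
\end{lemma}

\begin{proof}
Suppose that $\gen((0,1))$ contains $(0,0)$. In a non-empty relation $R$ of
$\bB$, take a tuple $a$ with as few values as possible. If $a(x)<a(y)$ for some
$x,y$, impose on $R$ all equalities that hold in $a$ and project to $(x,y)$.
The result contains $(0,1)$ and hence $(0,0)$, so $R$ has a tuple with fewer
values than $a$. Therefore $a$ is constant, and $x\mapsto0$ is an endomorphism,
contrary to the assumption.

So $\gen((0,1))$ implies $\neq$, and every $b\in\gen(a)$ satisfies the same
equalities as $a$. We claim that then $a\in\gen(b)$. After identifying
variables we may assume that $a$ is injective, so $b$ has the order type of
$a\circ\sigma$ for a permutation $\sigma$ of the variables. Permuting variables
gives $a\circ\sigma^{k+1}\in\gen(a\circ\sigma^k)$ for all $k$. The claim
follows because $\sigma$ has finite order.

Thus `$b\in\gen(a)$' is an equivalence relation, and equivalent tuples satisfy
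the same atomic formulas. If $b\in\gen(a)$ and $c\in\Q$, then the projection of
$\gen((a,c))$ that omits the last entry contains $a$ and hence $b$. So $(a,c)$
is equivalent to $(b,d)$ for some $d$. By back-and-forth, $\gen(a)$ is the
orbit of $a$.
\end{proof}

\begin{lemma}\label{lem:interval}
Suppose that $\bB$ has no constant endomorphism and is not preserved by all
permutations of $\Q$. Then $(\bB,<)$ has a pp interpretation with parameters in
$\bB$.
\end{lemma}

\begin{proof}
The \emph{pattern} of $g\in\Aut(\bB)$ on points $x_1<\dots<x_n$ is the
permutation of $[n]$ with the order type of $(gx_1,\dots,gx_n)$. Since
$\Aut(\Q;<)\subseteq\Aut(\bB)$, the patterns form a group $H_n$. If $H_n$ were
the symmetric group $S_n$ for all $n$, then all permutations would preserve
$\bB$. So fix $n$ with $H_n\neq S_n$.

\smallskip
\noindent\textbf{Claim.} Let $g\in\Aut(\bB)$ fix a finite set $F$ pointwise,
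and let $x\notin F$ have at least $2n$ points of $F$ on either side. Then no
point of $F$ lies between $x$ and $gx$.
\smallskip

Otherwise we may assume by symmetry that $x<gx$, with $j\geq1$ points of $F$ in
between. If $j\geq n$, take $x$ together with $i-1$ points of $F$ below $x$ and
$n-i$ points in between. The pattern of $g$ is the cycle that moves position
$i$ to position $n$, and $i\in[n]$ is arbitrary. If $j<n$, take $x$ together
with $i-1$ points of $F$ below $x$, one in between, and $n-i-1$ above $gx$. The
pattern is the transposition $(i\;\;i{+}1)$, and $i\in[n-1]$ is arbitrary. In
both cases these patterns generate $S_n$, a contradiction.

Now let $F:=[4n]$, let $I$ be the open interval $(2n,2n+1)$, and let
$g\in\Aut(\bB)$ fix $F$ pointwise. By the claim, $g(I)\subseteq I$. For $x<y$
in $I$, choose $\alpha\in\Aut(\Q;<)$ that fixes $F$ and maps $gy$ to $y$. The
claim for $\alpha g$ and $F\cup\{y\}$ gives $\alpha gx<y$, so $gx<gy$. Hence
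$I$ and the order on $I$ are orbits of the pointwise stabiliser of $F$. By
Lemma~\ref{lem:core} they are pp-definable with parameters from $F$. Any
increasing bijection $I\to\Q$ is now an interpretation of $(\bB,<)$.
\end{proof}

\begin{lemma}\label{lem:equality}
Suppose that $\bB$ has no constant endomorphism and is preserved by all
permutations of $\Q$. Then $\bB$ interprets everything, or every injective
binary operation preserves $\bB$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}, $\neq$ is in $\cl\bB$. Suppose that $f$ is injective
and that $f(a,b)\notin R$ for some $R\in\cl\bB$ and $a,b\in R$. Impose on $R$
the equalities that hold in both $a$ and $b$. Then no tuple of $R$ satisfies
all disequalities that hold in $a$ or in $b$, since a permutation of $\Q$ would
map such a tuple to $f(a,b)$. Take a minimal set of these disequalities that is
unsatisfiable in $R$. Because $a,b\in R$, it has at least two members $x\neq y$
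and $u\neq v$. Impose its other members and project. We obtain a relation
$P(x,y,u,v)\in\cl\bB$ that implies $x=y\vee u=v$, and that contains a tuple $s$
with $x\neq y$ and a tuple $s'$ with $u\neq v$.

As $s(u)=s(v)$, we can swap the names $x,y$ if necessary so that
$s(y)\neq s(v)$. Likewise, we can swap $u,v$ so that $s'(y)\neq s'(v)$. After
applying a permutation of $\Q$ to $s'$, the two tuples agree on $y$ and $v$.
Put
\[ S(p,q,r):\iff\exists u,u',v\,
\big(P(p,q,u,v)\wedge P(r,q,u',v)\wedge u\neq u'\big). \]
If $q\notin\{p,r\}$, the first two conjuncts force $u=v=u'$. So $S$ implies
$q\in\{p,r\}$. The tuples $s$ and $s'$ witness that $S(p,q,q)$ holds for some,
and hence for all, $p\neq q$. Since $S$ is symmetric in $p$ and $r$,
Lemma~\ref{lem:hard}(c) applies.
\end{proof}

\section{Shuffle-closed and Lex-closed Constraints}\label{sect:shuffle}

From here until Section~\ref{sect:summary} we assume that $<$ is pp-definable
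in $\bB$. The following property is the centre of the proof.

\begin{definition}
The language $\bB$ has the \emph{exchange property} if the following holds for
all $R\in\cl\bB$ and all variables $d,u,x,y$ of $R$, not necessarily distinct.
If both
\[ R\wedge d<u\wedge d<y\qquad\text{and}\qquad R\wedge x<y \]
are non-empty, then so is $R\wedge d<u\wedge x<y$.
\end{definition}

\begin{proposition}\label{prop:betw}
If neither $\bB$ nor $-\bB$ has the exchange property, then $\Betw\in\cl\bB$.
\end{proposition}

\begin{proof}
Projecting a counterexample for $\bB$ gives a relation $R(d,u,x,y)\in\cl\bB$ in
which $d<u$ implies $y\leq x$. It contains a tuple $a$ with $d<u$ and $d<y$,
and a tuple $b$ with $x<y$. Let $S(p,q,r)$ be defined by existentially
quantifying all other variables in
\[
R(d,u,x,y)\wedge R(d',u',x',y')\;\wedge\;d<p\wedge q<u\;\wedge\;
d'<r\wedge q<u'\;\wedge\;x<y'\wedge x'<y.
\]
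If $p\leq q$ and $r\leq q$, then $d<u$ and $d'<u'$, which gives
$y\leq x<y'\leq x'<y$. So $S$ implies $q<p\vee q<r$.

Next we show that $\Betw\subseteq S$. Use $a$ for the unprimed variables, and
choose $p,q$ with $a(d)<p<q<\min(a(u),a(y))$. For the primed variables use a
tuple with the order type of $b$, in which the entries up to $b(x)$ are moved
into the interval $(q,a(y))$ and the larger entries are moved above $a(x)$.
This is possible because $a(y)\leq a(x)$. Finally choose $r$ larger than all
these values. All conjuncts hold, so $S$ contains the increasing triples. Since
$S$ is symmetric in $p$ and $r$, it contains $\Betw$.

The same argument for $-\bB$ gives a relation $S'\in\cl\bB$ that contains
$\Betw$ and implies $q>p\vee q>r$. Then $S\cap S'=\Betw$.
\end{proof}

The exchange property extends from two inequalities to two families of
inequalities.

\begin{lemma}\label{lem:shuffle}
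Suppose that $\bB$ has the exchange property. Let $R\in\cl\bB$ and $a,b\in R$,
and let $D$ be a set of variables such that $a(d)<a(z)$ for all $d\in D$ and
$z\notin D$. Then some tuple of $R$ satisfies all inequalities in
\[ \Phi:=\{d<u\mid d\in D,\ a(d)<a(u)\}\quad\text{and}\quad
\Psi:=\{x<y\mid x,y\notin D,\ b(x)<b(y)\}. \]
\end{lemma}

\begin{proof}
Suppose not. Choose a minimal $\Psi'\subseteq\Psi$ such that
$R\wedge\Phi\wedge\Psi'$ is empty, and then a minimal $\Phi'\subseteq\Phi$ such
that $R\wedge\Phi'\wedge\Psi'$ is empty. The tuples $a$ and $b$ show that
$\Psi'$ and $\Phi'$ are non-empty. Pick $(d<u)\in\Phi'$ and $(x<y)\in\Psi'$,
and let $R'\in\cl\bB$ be obtained by imposing on $R$ all other members of
$\Phi'\cup\Psi'$. By minimality of $\Psi'$, some tuple of $R'$ satisfies all of
$\Phi$, and in particular $d<u$ and $d<y$. By minimality of $\Phi'$, some tuple
of $R'$ satisfies $x<y$. So $R'\wedge d<u\wedge x<y$ is non-empty. But this
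relation is $R\wedge\Phi'\wedge\Psi'$.
\end{proof}

If $D=\{d\mid a(d)\leq0\}$, the tuple from Lemma~\ref{lem:shuffle} is ordered
like $\pp(a,b)$, except that ties may be broken. It remains to control how this
happens.

\begin{proposition}\label{prop:pplex}
If $\bB$ has the exchange property, then $\pp$ or $\lex$ preserves $\bB$.
\end{proposition}

\begin{proof}
Suppose that each of the two operations violates a relation of $\bB$ of arity
at most $n$, and take $N$ from (F4). Regard the grid
$W:=\{\pm1,\dots,\pm N\}\times[N]$ as a set of variables. The coordinate
projections $\pi_1,\pi_2\colon W\to\Q$ are tuples on $W$. Let
$F:=\gen(\pi_1,\pi_2)$. If $R\in\cl\bB$, $a,b\in R$, and all points
$(a(z),b(z))$ lie in $W$, then
\begin{equation}\label{eq:grid}
f(a,b)\in R\qquad\text{for all }f\in F.
\end{equation}
Indeed, `$f(a,b)\in R$' is a pp condition on $f$ that holds for $\pi_1$ and
$\pi_2$.

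Apply Lemma~\ref{lem:shuffle} to $F$, $\pi_1$, $\pi_2$, and
$D:=\{(x,y)\in W\mid x<0\}$. We obtain $f\in F$ such that
\[ f(x,y)<f(x',y')\quad\text{if }x<\min(0,x'),\quad
\text{and also if }x,x'>0\text{ and }y<y'. \]
Colour each triple $i<j<k$ in $[N]$ by the outcomes ($<$, $=$, or $>$) of two
comparisons: $f(-i,j)$ with $f(-i,k)$, and $f(i,k)$ with $f(j,k)$. Split a
monochromatic set of size $2n$ into its lower half $H$ and its upper half $K$.

If both outcomes are $=$, then $f$ induces the same weak order as $\pp$ on
$(-H\cup H)\times K$. Any two tuples $a,b$ of arity at most $n$ can be moved
into this grid, keeping their order types and sending exactly the non-positive
entries of $a$ to $-H$. So by~\eqref{eq:grid}, $\pp$ preserves all relations of
$\bB$ of arity at most $n$, a contradiction.

Otherwise $f$ induces the order of $\lex(x,\pm y)$ on $(-H)\times K$, or that
of $\lex(y,\pm x)$ on $H\times K$. In the same way it follows that all
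relations of arity at most $n$ are preserved by $\lex$ or by
$\ell(x,y):=\lex(x,-y)$. Since $\ell(x,\ell(x,y))$ induces the same order as
$\lex$, this is again a contradiction.
\end{proof}

\section{Min-sets}\label{sect:minsets}

We now treat the languages that will turn out to be tractable.

\begin{definition}
A temporal constraint language $\bB$ is \emph{tame} if it pp-defines $<$, has
the exchange property, and
\begin{itemize}
\item $\lex$ preserves $\bB$, or
\item $\pp$ preserves $\bB$ and $T_3\notin\cl\bB$.
\end{itemize}
\end{definition}

Throughout this section $\bB$ is tame. The \emph{min-set} $M(a)$ of a tuple $a$
is the set of variables at which $a$ takes its least value. For a relation $R$
let $\cM(R):=\{M(a)\mid a\in R\}\cup\{\emptyset\}$. Note that
\begin{equation}\label{eq:lex}
M(\lex(a,b))=M(b|_{M(a)}).
\end{equation}
An \emph{upper set} of a tuple $t$ is a non-empty set of the form
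$\{x\mid t(x)\geq v\}$.

\subsection{Two properties of min-sets}
The first lemma tests membership in a relation one level at a time.

\begin{lemma}\label{lem:levels}
Let $R\in\cl\bB$ be a relation on $V\neq\emptyset$, and let $t$ be a tuple on
$V$ with $M(t|_U)\in\cM(R|_U)$ for all upper sets $U$ of $t$. If $t$ is
injective or $\pp$ preserves $\bB$, then $t\in R$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Let $D:=M(t)$, and choose $a\in R$ with min-set $D$
and least value $0$. If $D=V$ we are done. Otherwise, by induction for
$R|_{V\setminus D}$, some $b\in R$ agrees with $t$ outside $D$. Then $\pp(a,b)$
has the order type of $t$. If $t$ is injective, so does the tuple provided by
Lemma~\ref{lem:shuffle}.
\end{proof}

\begin{lemma}\label{lem:closure}
There is an operation among $\cap$, $\cup$, and the symmetric difference
$\triangle$ under which $\cM(R)$ is closed for every $R\in\cl\bB$.
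\end{lemma}

\begin{proof}
If $\lex$ preserves $\bB$, then $\cap$ works by~\eqref{eq:lex}. Otherwise $\pp$
preserves $\bB$ and $T_3\notin\cl\bB$. So we can fix a triple
$t\in\gen((0,0,1),(0,1,0))\setminus T_3$. Its min-set is neither $\{1,2\}$ nor
$\{1,3\}$.

Let $R\in\cl\bB$, and let $a,b\in R$ have least value $0$ and min-sets $A,A'$.
Put
\[ X_1:=A\cap A',\qquad X_2:=A\setminus A',\qquad X_3:=A'\setminus A. \]
Let $P(z_1,z_2,z_3)$ state that some $c\in R$ equals $z_i$ on $X_i$ for each
$i$, and exceeds $z_1,z_2,z_3$ outside $A\cup A'$. Then $P\in\cl\bB$. The tuple
$\pp(a,b)$ is constant on $X_1\cup X_2$, constant and larger on $X_3$, and
larger still elsewhere. Hence $(0,0,1)\in P$, also when some $X_i$ is empty. In
the same way $\pp(b,a)$ shows that $(0,1,0)\in P$. Therefore $t\in P$, and a
witness $c$ for this has min-set $\bigcup_{i\in M(t)}X_i$ unless this union is
empty. In either case the union is in $\cM(R)$.

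For $M(t)=\{1\}$, $\{1,2,3\}$, $\{2,3\}$ we obtain closure under $\cap$,
$\cup$, $\triangle$, respectively. For $M(t)=\{2\}$ or $\{3\}$ we obtain
closure under set difference, and hence under $\cap$.
\end{proof}

\subsection{An algorithm}
Let $\Phi$ be an instance of the CSP for a finite-signature reduct of $\bB$. We
view each constraint as a relation $R\in\cl\bB$ on its set $V_R$ of variables.
For a set $U$ of variables, a non-empty $S\subseteq U$ is \emph{free in $U$} if
\[ S\cap V_R\in\cM(R|_{U\cap V_R})\qquad\text{for every constraint }R. \]
We make three observations.
\begin{enumerate}
\item[(i)] If $b$ is a solution and $U\neq\emptyset$, then $M(b|_U)$ is free in
$U$.
\item[(ii)] Let $t$ be an assignment such that $M(t|_U)$ is free in $U$ for all
upper sets $U$ of $t$. If $t$ is injective or $\pp$ preserves $\bB$, then $t$
is a solution. This is Lemma~\ref{lem:levels}, applied to each constraint.
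\item[(iii)] One can find an inclusion-minimal free set in $U$, or determine
that there is none, in polynomial time. Indeed, the free sets are the non-zero
solutions of a Boolean CSP. Its relations have bounded arity, and by
Lemma~\ref{lem:closure} and (F3) it is in P even with constants. By setting
each variable to $1$ in turn, we can thus test whether a given subset of $U$
contains a free set. Starting from $U$, delete elements as long as the
remaining set passes this test.
\end{enumerate}

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{l}
Solve$(\Phi)$\\
$U:=$ the set of variables of $\Phi$\\
While $U\neq\emptyset$ do\\
\quad If no set is free in $U$ then reject\\
\quad $S:=$ an inclusion-minimal free set in $U$\\
\quad If $|S|=1$ then $U:=U\setminus S$\\
\quad else identify the variables of $S$ in $\Phi$ and return Solve$(\Phi)$\\
Accept
\end{tabular}}
\caption{The algorithm for tame languages.}\label{fig:alg}
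\end{figure}

\begin{proposition}\label{prop:alg}
The algorithm in Figure~\ref{fig:alg} solves the CSP of every finite-signature
reduct of $\bB$ in polynomial time.
\end{proposition}

\begin{proof}
Each recursive call has fewer variables, so the running time is polynomial
by~(iii). Rejection is correct by~(i). If the loop ends with $U=\emptyset$,
order the variables by the time of their removal. By~(ii), this injective
assignment is a solution. It remains to show that if $\Phi$ has a solution $b$,
then it has a solution that is constant on the chosen set $S$.

Suppose that $\pp$ preserves $\bB$. List the removed variables in the order of
their removal, put all of $S$ on the next level, and put $U\setminus S$ above
it, ordered as in $b$. By (i) and (ii), this is a solution.

Suppose that $\lex$ preserves $\bB$, and let $S':=M(b|_S)$. For a constraint
$R$ with $S'\cap V_R\neq\emptyset$, choose $a\in R|_{U\cap V_R}$ with min-set
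$S\cap V_R$. By~\eqref{eq:lex}, the tuple $\lex(a,b|_{U\cap V_R})$ has min-set
$S'\cap V_R$. So $S'$ is free in $U$, and $S'=S$ by minimality. Hence $b$
itself is constant on $S$.
\end{proof}

\subsection{Weak near-unanimity modulo endomorphisms}
To show that an operation is a polymorphism, it is enough to look at min-sets.

\begin{lemma}\label{lem:pol}
Let $f$ be a $k$-ary operation such that $M(f(a_1,\dots,a_k))\in\cM(R)$ for all
$R\in\cl\bB$ and $a_1,\dots,a_k\in R$. If $f$ is injective or $\pp$ preserves
$\bB$, then $f$ preserves $\bB$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k\in R$ and $t:=f(a_1,\dots,a_k)$. If $f$ is injective and
$t(x)=t(y)$, then $a_i(x)=a_i(y)$ for all $i$. So in this case we may identify
variables in $R$ and assume that $t$ is injective. Now apply the hypothesis to
the projections of $R$ to the upper sets of $t$, and use
Lemma~\ref{lem:levels}.
\end{proof}

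Fix a linear order on the non-empty subsets of $\{1,2,3\}$ in which larger sets
come before smaller ones. Define
\begin{align*}
\mx(x,y)&:=(\min(x,y),\varepsilon),
 &&\text{where $\varepsilon=1$ if $x=y$, and $\varepsilon=0$ otherwise},\\
g(x_1,x_2,x_3)&:=(m,J),
 &&\text{where $m=\min(x_1,x_2,x_3)$ and $J=\{i\mid x_i=m\}$},\\
h(x_1,x_2,x_3)&:=(g(x_1,x_2,x_3),x_1,x_2,x_3).
\end{align*}

\begin{proposition}\label{prop:wnu}
If $\lex$ preserves $\bB$, then so does $h$. Otherwise one of $\min$, $\mx$,
$g$ preserves $\bB$. Each of these four operations satisfies~\eqref{eq:wnu} for
suitable strictly increasing maps $e_i$.
\end{proposition}

\begin{proof}
Let $R\in\cl\bB$ and $a_1,a_2,a_3\in R$, and write $A_i:=M(a_i)$. We check the
hypothesis of Lemma~\ref{lem:pol}.
\begin{itemize}
\item The min-set of $\min(a_1,a_2)$ is $A_1$, $A_2$, or $A_1\cup A_2$.
\item The min-set of $\mx(a_1,a_2)$ is $A_1$, $A_2$, or $A_1\triangle A_2$.
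\item Let $(m,J)$ be the least value of $g(a_1,a_2,a_3)$. Then
$\bigcap_{i\in J}A_i$ consists of the variables with a value $(m,J')$ where
$J'\supseteq J$, and minimality forces $J'=J$. So this intersection is the
min-set of $g(a_1,a_2,a_3)$.
\end{itemize}
If $\pp$ preserves $\bB$, then Lemmas~\ref{lem:closure} and~\ref{lem:pol} show
that $\min$, $\mx$, or $g$ preserves $\bB$. If $\lex$ preserves $\bB$, then
$\cM(R)$ is closed under $\cap$, so $g(a_1,a_2,a_3)$ has the same min-set as
some $c\in R$. By~\eqref{eq:lex}, $h(a_1,a_2,a_3)$ has the same min-set as
$\lex(\lex(\lex(c,a_1),a_2),a_3)\in R$. Since $h$ is injective, it preserves
$\bB$.

The operations $\min$ and $\mx$ are commutative, which gives~\eqref{eq:wnu}.
Each of $g(y,x,x)$, $g(x,y,x)$, $g(x,x,y)$ orders the pairs $(x,y)$ first by
$\min(x,y)$, and then according to whether $x=y$, $x<y$, or $x>y$, in this
order. With $h$ in place of $g$, the remaining ties are broken by $\max(x,y)$.
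So for $f\in\{g,h\}$ the three maps $f(y,x,x)$, $f(x,y,x)$, $f(x,x,y)$ induce
the same weak order on $\Q^2$. Amalgamate three copies of $(\Q;<)$ along the
images of these maps, and embed the resulting countable linear order into
$(\Q;<)$. The embeddings of the three copies are the required $e_1,e_2,e_3$.
\end{proof}

\section{Classification}\label{sect:class}

\subsection{Classification in the presence of $<$}
Section~\ref{sect:shuffle} can be summarised as follows.

\begin{proposition}\label{prop:order}
If $\bB$ pp-defines $<$, then $\bB$ or $-\bB$ is tame, or $\bB$ pp-defines one
of $\Betw$, $T_3$, $-T_3$.
\end{proposition}

\begin{proof}
If $\Betw\notin\cl\bB$, then $\bB$ or $-\bB$ has the exchange property by
Proposition~\ref{prop:betw}. By Proposition~\ref{prop:pplex}, this language is
tame or pp-defines $T_3$.
\end{proof}

\subsection{Summary}\label{sect:summary}
We return to arbitrary temporal constraint languages.

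\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\bB$ has a constant endomorphism, then $\bC$ has one element. So (1) holds,
(2) fails, and an instance is satisfiable unless it uses an empty relation.
From now on assume that there is no constant endomorphism. By
Lemma~\ref{lem:core} and (F2), we may take $\bC=\bB$. Let $\bB^+:=(\bB,<)$.

\smallskip
\emph{Either $\bB$ interprets everything, or one of $\bB^+$ and $-\bB^+$ is
tame.} If $\bB$ is not preserved by all permutations, this follows from
Lemma~\ref{lem:interval}, Proposition~\ref{prop:order} for $\bB^+$, and
Lemma~\ref{lem:hard}. If it is, then by Lemma~\ref{lem:equality} we may assume
that $\lex$ and $\lele$ preserve $\bB$, and hence $\bB^+$. To see that $\bB^+$
is tame, we check the exchange property. Let $a\in R$ satisfy $d<u$ and $d<y$,
and let $b\in R$ satisfy $x<y$. If $a(x)<a(y)$ we are done. Otherwise shift $a$
so that $a(d)=0$. Then $a(u)$, $a(x)$, and $a(y)$ are positive, and
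$\lele(a,b)\in R$ satisfies $d<u$ and $x<y$.

\smallskip
\emph{The tractable case.} If $\bB^+$ or $-\bB^+$ is tame, then
Propositions~\ref{prop:wnu} and~\ref{prop:alg} give (1), including the
complexity claim. Here we use that $-\bB^+$ is isomorphic to $\bB^+$, and that
strictly increasing maps are endomorphisms.

\smallskip
\emph{The hard case.} Suppose that $\bB$ interprets everything. An
interpretation of $(\{0,1\};\OIT)$ uses finitely many relations and a tuple $c$
of parameters. By Lemma~\ref{lem:core}, the orbit of $c$ has a pp definition
$\theta$. In the reduction from (F1), replace $c$ throughout by one tuple of
new variables, and constrain this tuple by $\theta$. Applying an automorphism
to a solution shows that satisfiability is unchanged. So the reduct to the
relations occurring in the interpretation or in $\theta$ has an NP-hard CSP.
This CSP is in NP, since we can guess the order type of a solution.

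\smallskip
\emph{The cases are disjoint.} Suppose that a polymorphism $f$ of arity
$n\geq2$ and endomorphisms $e_i$ satisfy~\eqref{eq:wnu}. Suppose also that
$\bB$ interprets $(\{0,1\};\{0\},\{1\},E)$ with parameters $c$, where $E$
consists of the $n$ unit vectors of length $n$. The orbit of $c$ is
pp-definable, so $f(c,\dots,c)=\alpha c$ for some $\alpha\in\Aut(\bB)$. Replace
$f$ by $\alpha^{-1}f$ and each $e_i$ by $e_i\alpha$. Now $f$ fixes $c$,
and~\eqref{eq:wnu} gives $e_1c=\dots=e_nc=\beta c$ for some
$\beta\in\Aut(\bB)$. Replace each $e_i$ by $\beta^{-1}e_i$.

Then~\eqref{eq:wnu} still holds, and $f$ and the $e_i$ fix $c$. So they induce
polymorphisms of the interpreted structure that satisfy~\eqref{eq:wnu}. The
$e_i$ induce the identity. Hence $f$, applied to the $n$ unit vectors, yields a
constant tuple in $E$. There is no such tuple.
\end{proof}

\subsection{The nine tractable languages}
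Let $\mi(x,y):=g(y,y,x)$. The \emph{dual} of a binary operation $f$ is
$-f(-x,-y)$.

\begin{corollary}\label{cor:nine}
Case (1) of Theorem~\ref{thm:main} holds if and only if $\bB$ is preserved by a
constant operation, by one of $\min$, $\mx$, $\mi$, $\lele$, or by one of their
duals.
\end{corollary}

\begin{proof}
Assume that $\bB$ has no constant endomorphism. In case~(1), the proof above
shows that $\bB^+$ or $-\bB^+$ is tame. If $\lex$ preserves this language, then
so does $\lele$ by Lemma~\ref{lem:pol}, because $\lele(a,b)$ has the min-set of
$\lex(a,b)$ or of $\lex(b,a)$. Otherwise $\min$, $\mx$, or $\mi$ preserves it
by Proposition~\ref{prop:wnu}.

Conversely, each of the four operations preserves $<$. Each of them violates
$\Betw$ on $(0,1,2),(2,1,0)$, violates $T_3$ on $(0,0,1),(0,1,0)$, and violates
$-T_3$ on $(1,1,0),(1,0,1)$. By symmetry, their duals also preserve $<$ and
violate the three relations. If one of these eight operations preserves $\bB$,
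then $\bB^+$ or $-\bB^+$ is tame by Proposition~\ref{prop:order}, and we are in
case~(1).
\end{proof}

Preservation of a given temporal relation by these operations is a finite
check. So for finite signatures it is decidable which case of
Theorem~\ref{thm:main} applies.

\end{document}
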